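\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\ii}{{\rm i}}
\newcommand{\real}{\operatorname{Re}}
\numberwithin{equation}{section}

\title{Mean value surfaces and convexity along rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\it Abstract:} Hedenmalm and Perdomo proved that a smooth
$2$-form on the closed unit disk is the curvature form of a unique smooth
mean value surface, as long as it does not exceed minus one half of the
hyperbolic curvature form. The substance of their theorem is that a
certain weighted Bergman kernel vanishes neither in the disk nor on its
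boundary. We give a short and elementary proof of the full theorem. The
weighted biharmonic Green function and the canonical divisors of the
original proof are not needed. Instead we move to a half-plane, where the
integral of a subharmonic function along a ray is a convex function of the
angle, and compare this function with one of its chords. A single argument
excludes both interior and boundary zeros.

\section{Introduction}

\noindent{\bf Surfaces and curvature forms.} Let $\D$ be the unit disk and
$\T$ its boundary. We use the normalizations
$$
d\Sigma(z)=\frac{dx\,dy}{\pi},\qquad
\Delta=\frac14\big(\partial_x^2+\partial_y^2\big),\qquad z=x+\ii y.
$$
By a {\sl weight} we mean a strictly positive function
$\omega\in C^\infty(\bar\D)$. The metric $\omega(z)|dz|^2$ turns the disk
into a bordered surface, with area form $\omega\,d\Sigma$ and curvature
form $-2\Delta\log\omega\,d\Sigma$. For comparison, the Poincar\'e metric
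has curvature form
$$
{\mathbf K}_{\mathbb H}(z)=-\frac{4\,d\Sigma(z)}{(1-|z|^2)^2}.
$$

\noindent{\bf The optimization problem.} Prescribe the curvature form
$\boldsymbol\mu=\mu\,d\Sigma$, where $\mu\in C^\infty(\bar\D)$ is
real-valued. Hedenmalm and Perdomo \cite{HP} posed the following problem:
\begin{equation}
\text{maximize }\omega(0)\text{ over all weights with}\quad
\Delta\log\omega=-\frac{\mu}{2},\quad \int_\D\omega\,d\Sigma=1.
\tag{OP}
\end{equation}
We call a weight {\sl admissible} if it meets both constraints. The first
constraint is met by the function $\omega_1$ defined by
\begin{equation}
\log\omega_1(z)=-\int_\D\log\left|\frac{z-w}{1-z\bar w}\right|
\mu(w)\,d\Sigma(w).
\label{eq-omega1}
\end{equation}
This is a weight, since the solution of Poisson's equation on $\D$ with
right-hand side in $C^\infty(\bar\D)$ and zero boundary values belongs to
$C^\infty(\bar\D)$; see \cite[Chapter 6]{GT}.
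\medskip

\noindent{\bf From the problem to a Bergman kernel.} For a weight
$\omega$, let $\A^2(\D,\omega)$ be the space of holomorphic functions in
$L^2(\D,\omega\,d\Sigma)$. Its reproducing kernel $K_\omega$ is
characterized by
\begin{equation}
F(w)=\int_\D F(z)\,\overline{K_\omega(z,w)}\,\omega(z)\,d\Sigma(z),
\qquad F\in\A^2(\D,\omega),\quad w\in\D.
\label{eq-repr}
\end{equation}
In particular, $K_\omega(w,w)=\|K_\omega(\cdot,w)\|^2>0$. Following
\cite{HP}, put
\begin{equation}
\omega_0(z)=\frac{|K_{\omega_1}(z,0)|^2}{K_{\omega_1}(0,0)}\,\omega_1(z).
\label{eq-omega0}
\end{equation}
If $\omega$ is admissible, then $\log(\omega/\omega_1)$ is harmonic, so
$\omega=|F|^2\omega_1$ for a unit vector $F$ of $\A^2(\D,\omega_1)$. By
\eqref{eq-repr} and the Cauchy--Schwarz inequality,
$$
\omega(0)=|F(0)|^2\omega_1(0)\le K_{\omega_1}(0,0)\,\omega_1(0)
=\omega_0(0).
$$
Equality forces $F$ to be a multiple of $K_{\omega_1}(\cdot,0)$, and then
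$\omega=\omega_0$. Now $\omega_0$ has integral $1$. Hence {\sl if
$K_{\omega_1}(\cdot,0)$ is $C^\infty$-smooth and zero-free on $\bar\D$,
then $\omega_0$ is admissible and is the only solution of {\rm(OP)}}.

In that case the surface $(\D,\omega_0|dz|^2)$ has the {\sl mean value
property} $\int_\D h\,\omega_0\,d\Sigma=h(0)$ for integrable harmonic $h$.
For an analytic polynomial $h$, this is \eqref{eq-repr} with
$F=hK_{\omega_1}(\cdot,0)$; conjugation and approximation give the rest.
\medskip

\noindent{\bf Statement of the result.} Our purpose is to give a simple
proof of the main theorem of \cite{HP}, which is Theorem 1.1 there.

\begin{thm}[Hedenmalm, Perdomo]
\label{thm-main}
Assume that the real-valued function $\mu\in C^\infty(\bar\D)$ satisfies
\begin{equation}
\mu\,d\Sigma+\frac12\,{\mathbf K}_{\mathbb H}\le0\quad\text{on }\D,
\label{eq-curv}
\end{equation}
and define $\omega_1$ and $\omega_0$ by \eqref{eq-omega1} and
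\eqref{eq-omega0}. Then $\omega_0$ is positive and $C^\infty$-smooth on
$\bar\D$, and it is the unique solution of {\rm(OP)}. Moreover,
$K_{\omega_1}$ has no zeros on $(\bar\D\times\D)\cup(\D\times\bar\D)$.
\end{thm}

\noindent{\bf Earlier work.} The only earlier proof that we know is the
original one. It starts from an explicit formula for the Green function of
$\Delta(1-|z|^2)^{-1}\Delta$, whose positivity requires a lengthy
calculation. From this, two expansive multiplier inequalities are derived.
One, for the one-point canonical divisor, excludes interior zeros, and the
other excludes boundary zeros. Smoothness of the kernel is taken from
elliptic regularity theory. Hedenmalm and Olofsson \cite{HO} use the same
Green function to study Hele-Shaw flow under condition \eqref{eq-curv}.
For related results, see \cite{HJS} on weights with $\log\omega$
subharmonic, and \cite{Sh} on the weights $(1-|z|^2)^\alpha$ with
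$\alpha\le1$. The constant $\frac12$ in \eqref{eq-curv} cannot be
increased. This was conjectured in \cite{HP} on numerical evidence and
recently proved by Lin, Xu, and Yu \cite{LXY}.

We keep from \cite{HP} the above reduction to the kernel, as well as the
plan of dividing out a hypothetical zero and appealing to subharmonicity,
which has its roots in \cite{Hed} and \cite{DKSS}. What is new is the
choice of divisor, the polynomial $\zeta^3-a^3$ on a half-plane, and its
pairing with Lemma~\ref{lem-rays}, which replaces the Green function and
both multiplier inequalities. The two ingredients of that lemma are
classical: convexity of integral means along lines (compare \cite{HIP}),
and the sign change test for convex functions (compare \cite{KN}).
Half-plane and strip coordinates occur in \cite[Section 4]{HP} and
\cite{LXY} for the opposite purpose of producing zeros. For completeness
we also prove the smoothness of the kernel, by the familiar device of
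differentiating along rotations (compare \cite{Bar}).

\section{Preliminaries}

\noindent{\bf Integration along rays.} We write $\zeta=re^{\ii\theta}$,
with $r>0$ and $|\theta|<\pi/2$, for the points of the right half-plane
$\Pi$.

\begin{lemma}
\label{lem-rays}
Let $u$ be continuous and subharmonic on $\Pi$, and suppose that
$|u(re^{\ii\theta})|\cos\theta\le Cr/(1+r^2)$ for some constant $C$. Then
$$
\int_{-\pi/2}^{\pi/2}\int_0^{+\infty}
u(re^{\ii\theta})\,\cos\theta\,\cos3\theta\,\frac{dr}{r}\,d\theta\le0.
$$
\end{lemma}

\begin{proof}
The bound on $u$ makes the double integral absolutely convergent. Put
$M(\theta)=\int_0^{+\infty}u(re^{\ii\theta})\,dr/r$. For every real $x$,
$$
M(\theta)=\int_\R u\big(e^{t+x+\ii\theta}\big)\,dt.
$$
The right-hand side is a locally uniformly convergent integral of
continuous subharmonic functions of $x+\ii\theta$, so it is subharmonic.
As it does not depend on $x$, the function $M$ is convex.

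Let $\ell$ be the affine function that agrees with $M$ at
$\theta=\pm\pi/6$. Then $M-\ell\le0$ for $|\theta|\le\pi/6$, where
$\cos3\theta\ge0$, and $M-\ell\ge0$ for $\pi/6\le|\theta|<\pi/2$, where
$\cos3\theta\le0$. The function
$\cos\theta\cos3\theta=\frac12(\cos2\theta+\cos4\theta)$ is even and has
integral $0$ over $(-\pi/2,\pi/2)$, so it is orthogonal to $\ell$.
Therefore
\[
\int_{-\pi/2}^{\pi/2}M(\theta)\cos\theta\cos3\theta\,d\theta
=\int_{-\pi/2}^{\pi/2}\big(M(\theta)-\ell(\theta)\big)
\cos\theta\cos3\theta\,d\theta\le0.\qedhere
\]
\end{proof}

\noindent{\bf Smoothness of the kernel.} No curvature condition is needed
for the next lemma.

\begin{lemma}
\label{lem-smooth}
For every weight $\omega$ and every $w\in\D$, the function
$k=K_\omega(\cdot,w)$ belongs to $C^\infty(\bar\D)$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection of $L^2(\D,d\Sigma)$ onto the
unweighted Bergman space $\A^2$. For $t\in\R$, define an operator on
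$\A^2$ by $T_tF=P[\omega(e^{\ii t}\cdot)F]$. It is self-adjoint and
$T_t\ge\min\omega>0$, so it is invertible. Since
$\omega\in C^\infty(\bar\D)$, the map $t\mapsto T_t$ is $C^\infty$-smooth
in operator norm, and hence so is $t\mapsto T_t^{-1}$.

Put $k_t(z)=k(e^{\ii t}z)$. Rotating the variable in \eqref{eq-repr}, we
get $\langle F,T_tk_t\rangle=F(e^{-\ii t}w)$ for all $F\in\A^2$. Thus
$T_tk_t$ is the unweighted Bergman kernel at $e^{-\ii t}w$, that is,
$$
k_t=T_t^{-1}\big[(1-e^{\ii t}\bar wz)^{-2}\big].
$$
So $t\mapsto k_t$ is a $C^\infty$-smooth curve in $\A^2$. If
$k(z)=\sum c_nz^n$, the $m$-th derivative of this curve at $t=0$ is
$\sum(\ii n)^mc_nz^n$. Hence $\sum n^{2m}|c_n|^2/(n+1)<+\infty$ for every
$m$, which gives $k\in C^\infty(\bar\D)$.
\end{proof}

\section{The proof of Theorem \ref{thm-main}}

Since
$$
\Delta\log\frac{\omega_1(z)}{1-|z|^2}
=-\frac{\mu(z)}{2}+\frac1{(1-|z|^2)^2},
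$$
condition \eqref{eq-curv} says that $\log[\omega_1(z)/(1-|z|^2)]$ is
subharmonic. By Lemma~\ref{lem-smooth}, the symmetry
$K_\omega(w,z)=\overline{K_\omega(z,w)}$, and the discussion following
\eqref{eq-omega0}, it remains to prove the following.

\begin{prop}
\label{prop-main}
Let $\omega$ be a weight for which $\log[\omega(z)/(1-|z|^2)]$ is
subharmonic on $\D$, and let $w\in\D$. Then $k=K_\omega(\cdot,w)$ has no
zeros in $\bar\D$.
\end{prop}

\begin{proof}
Suppose that $k(\lambda)=0$ for some $\lambda\in\bar\D$. As $k(w)>0$, we
have $\lambda\ne w$. Below, $C$ denotes constants that do not depend on
$\zeta=re^{\ii\theta}\in\Pi$.
\smallskip

{\sl Step 1: transfer to the half-plane.} Choose a M\"obius map $\phi$ of
$\Pi$ onto $\D$ with
$$
\phi(1)=w,\qquad\phi(a)=\lambda,\qquad 0\le a<1;
$$
the case $a=0$ corresponds to $\lambda\in\T$. To get $\phi$, compose
$(1-\zeta)/(1+\zeta)$ with a disk automorphism that sends $0$ to $w$ and
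some point of $(0,1]$ to $\lambda$. This description also shows that
\begin{equation}
1-|\phi(\zeta)|^2=2\,|\phi'(\zeta)|\real\zeta,\qquad
|\phi'(\zeta)|\le\frac{C}{1+r^2}.
\label{eq-phi}
\end{equation}
Put $f=k\circ\phi$ and $\omega_\phi=|\phi'|^2\,\omega\circ\phi$. A change
of variables in \eqref{eq-repr} gives
\begin{equation}
H(1)=\int_\Pi H\,\bar f\,\omega_\phi\,d\Sigma
\label{eq-reprPi}
\end{equation}
for every bounded holomorphic function $H$ on $\Pi$. By
Lemma~\ref{lem-smooth} and \eqref{eq-phi}, the function $f$ is bounded and
Lipschitz on $\bar\Pi$, and
\begin{equation}
|f(\zeta)|\le C\,|\zeta-a|,\qquad
\omega_\phi(\zeta)\le\frac{C}{(1+r^2)^2}.
\label{eq-bounds}
\end{equation}

{\sl Step 2: division by a cubic.} Consider
$$
g(\zeta)=\frac{f(\zeta)}{\zeta^3-a^3}.
$$
The root $a$ of the denominator is a zero of $f$. The other two roots are
$ae^{\pm2\pi\ii/3}$. They lie on rays that make an angle of at least
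$\pi/6$ with every ray in $\Pi$, so their distance to $\zeta$ is at least
$\frac12\max\{r,a\}$. Thus $g$ is holomorphic on $\Pi$, and by
\eqref{eq-bounds},
\begin{equation}
|g(\zeta)|\le\frac{C}{\max\{r,a\}^2}.
\label{eq-g}
\end{equation}
Formula \eqref{eq-reprPi} holds for $H=g$. Indeed, if $a>0$, then $g$ is
bounded. If $a=0$, apply the formula to $H=f/(\zeta+\varepsilon)^3$ and
let $\varepsilon\to0^+$; the integrands are dominated by the integrable
function $|gf|\,\omega_\phi\le Cr^{-1}(1+r^2)^{-2}$.

Now $g(1)=k(w)/(1-a^3)>0$, while
$$
\real(g\bar f)=|g|^2\real(\zeta^3-a^3)\le|g|^2\,r^3\cos3\theta.
$$
Taking real parts in \eqref{eq-reprPi}, we obtain
\begin{equation}
0<\int_\Pi|g|^2\,r^3\cos3\theta\;\omega_\phi\,d\Sigma.
\label{eq-pos}
\end{equation}

{\sl Step 3: convexity.} By \eqref{eq-phi},
$$
u(\zeta):=|\zeta^3g(\zeta)|^2\,\frac{\omega_\phi(\zeta)}{\real\zeta}
=2\,|\zeta^3g(\zeta)|^2\,|\phi'(\zeta)|^3\,
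\frac{\omega(\phi(\zeta))}{1-|\phi(\zeta)|^2}.
$$
Each factor on the right is continuous and has a subharmonic logarithm,
the last one by hypothesis. Hence $u$ is continuous and subharmonic on
$\Pi$. By \eqref{eq-bounds} and \eqref{eq-g},
$$
0\le u(re^{\ii\theta})\cos\theta=r^5|g|^2\omega_\phi
\le\frac{Cr}{(1+r^2)^2},
$$
so Lemma~\ref{lem-rays} applies. In polar coordinates, however,
\eqref{eq-pos} reads
$$
0<\frac1\pi\int_{-\pi/2}^{\pi/2}\int_0^{+\infty}
u(re^{\ii\theta})\,\cos\theta\,\cos3\theta\,\frac{dr}{r}\,d\theta.
$$
This contradicts the lemma.
\end{proof}

The proof of Theorem~\ref{thm-main} is now complete.
\medskip

\noindent{\bf A remark on the constant.} Suppose that $\frac12$ in
\eqref{eq-curv} is replaced by $\alpha/2$, with $\alpha\ge0$. The
exponent $3$ then becomes $\alpha+2$, and the test function of
Lemma~\ref{lem-rays} becomes
$$
\cos^\alpha\theta\,\cos\big((\alpha+2)\theta\big)
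=\frac1{\alpha+1}\,\frac{d}{d\theta}
\Big[\cos^{\alpha+1}\theta\,\sin\big((\alpha+1)\theta\big)\Big].
$$
It is still even, with integral $0$ over $(-\pi/2,\pi/2)$. The comparison
with a chord requires that it change sign only twice on this interval,
which happens exactly when $\alpha\le1$. So the argument stops at the same
value beyond which, by \cite{LXY}, the theorem is false.

\end{document}
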